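\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[A short proof of relative asymptotics for Nikishin systems]
{A short proof of the relative asymptotics of multiple orthogonal polynomials for Nikishin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\'opez Garc\'ia and L\'opez Lagomasino found the relative asymptotics of multiple orthogonal polynomials when the two measures generating a Nikishin system are multiplied by weights of M\'at\'e--Nevai--Totik type. We give a short proof of their theorem. The Cauchy--Schwarz inequality bounds the error on each interval by half the error on the other, up to a vanishing term. The scalar asymptotics that we need are proved along the way, and the argument applies to any number of measures.
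\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Consider a finite positive Borel measure $\mu$ on an interval $\Delta=[a,b]$ and a weight $\rho\geq0$ in $L^1(\mu)$. Denote by $p_n$ and $\wt p_n$ the orthonormal polynomials of $\mu$ and $\rho\,d\mu$. When both measures are in Szeg\H{o}'s class, dividing their strong asymptotic formulas \cite[Theorem 12.1.2]{Sz} shows that $\wt p_n/p_n$ converges in $\overline\C\setminus\Delta$ to the Szeg\H{o} function
\begin{equation}\label{G}
\G_\Delta(\rho;z):=\exp\left(-\frac12\int_a^b\frac{\sqrt{(z-a)(z-b)}}{z-x}\,\frac{\log\rho(x)\,dx}{\pi\sqrt{(b-x)(x-a)}}\right),
\end{equation}
where $\sqrt{(z-a)(z-b)}\sim z$ at infinity. Here and below, convergence \emph{in} a region means uniform convergence on its compact subsets.

The limit does not involve $\mu$, and it persists well beyond Szeg\H{o}'s class. After work of A.A. Gonchar \cite{Gon} and P. Nevai \cite{Nev}, it was established by A. M\'at\'e, P. Nevai, and V. Totik \cite{MNT2} whenever $\mu'>0$ a.e.\ on $\Delta$ and $|q|\rho^{\pm1}\in L^\infty(\mu)$ for a polynomial $q\not\equiv0$; see also E.A. Rakhmanov \cite{Rak}. Versions for varying measures appear in \cite{Lop,BCL}.

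For Nikishin systems, A. L\'opez Garc\'ia and G. L\'opez Lagomasino treated rational perturbations in \cite{LL1}. In \cite{LL2} they obtained the analogue of the M\'at\'e--Nevai--Totik theorem for two measures. Their proof, the only one known to us, follows the method of A.I. Aptekarev \cite{Apt}. It attaches nonlinear operators to each multi-index, shows that their fixed points are unique, constructs invariant compact convex sets, and applies Brouwer's theorem. It also relies on two theorems on varying measures, taken from \cite{CL,BCL}.

Our purpose is to replace this construction by one elementary inequality, Lemma~\ref{compare}, which applies directly to the multiple orthogonal polynomials. We also prove the required facts on varying measures, so that no asymptotic theorem is taken for granted.

\subsection{Nikishin systems and statement of the theorem}
Take disjoint compact intervals $\Delta_1,\Delta_2\subset\R$ and finite positive Borel measures $\sigma_k$ on $\Delta_k$ with $\sigma_k'>0$ a.e.\ on $\Delta_k$. The Nikishin system $\mathcal N(\sigma_1,\sigma_2)$ consists of the measures
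\[
ds_1=d\sigma_1,\qquad ds_2(x)=\left(\int\frac{d\sigma_2(t)}{x-t}\right)d\sigma_1(x).
\]
Write $\Z_+^2(\circledast)$ for the set of pairs $\n=(n_1,n_2)$ of non-negative integers with $n_2\leq n_1+1$. For such $\n$, the multiple orthogonal polynomial $Q_\n$ is the monic polynomial of degree $n_1+n_2$ with $\int x^\ell Q_\n\,ds_k=0$ for $0\leq\ell<n_k$, $k=1,2$. Its functions of the second kind are
\[
\Psi_{\n,0}=Q_\n,\qquad \Psi_{\n,k}(z)=\int\frac{\Psi_{\n,k-1}(x)}{z-x}\,d\sigma_k(x),\quad k=1,2.
\]

We recall their algebraic structure from \cite[Propositions 1--3]{GRS}; see also \cite[Section 3]{LL1}. Put $N_{\n,k}=\sum_{j\geq k}n_j$ and $\Delta_0=\Delta_3=\emptyset$. The polynomial $Q_\n$ exists and is unique. For $k=1,2$, the zeros of $\Psi_{\n,k-1}$ in $\C\setminus\Delta_{k-1}$ are simple, belong to $\Delta_k$, and number $N_{\n,k}$. If $Q_{\n,k}$ is the monic polynomial with these zeros and $Q_{\n,0}=Q_{\n,3}=1$, then
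\begin{equation}\label{GRS}
\int x^\ell\,\Psi_{\n,k-1}(x)\,\frac{d\sigma_k(x)}{Q_{\n,k+1}(x)}=0,\qquad 0\leq\ell<N_{\n,k}.
\end{equation}

Let $\rho_k\geq0$ be weights such that
\begin{equation}\label{hyp}
\rho_k\in L^1(\sigma_k),\qquad |q|\rho_k^{\pm1}\in L^\infty(\sigma_k),
\end{equation}
for some polynomial $q\not\equiv0$. Then $\rho_k\sigma_k'>0$ a.e., and the integral defining $\G_{\Delta_k}(\rho_k;\cdot)$ converges. A tilde will mark the objects attached to $\mathcal N(\rho_1\sigma_1,\rho_2\sigma_2)$.

The limits are expressed through the solution of the system
\begin{equation}\label{Phi}
\Phi_k(z)=\G_{\Delta_k}\Big(\frac{\rho_k}{\Phi_{k-1}\Phi_{k+1}};z\Big),\qquad z\in\overline\C\setminus\Delta_k,\quad k=1,2,
\end{equation}
where $\Phi_0=\Phi_3=1$ and $\Phi_k$ is positive and continuous on $E_k:=\Delta_{k-1}\cup\Delta_{k+1}$. There is exactly one solution. Indeed, for real $z\notin\Delta$ the integral in \eqref{G} is the mean of $\log\rho$ with respect to a probability measure. Hence the right-hand side of \eqref{Phi} acts on $(\log\Phi_1,\log\Phi_2)\in C(E_1)\times C(E_2)$ as a contraction with constant $1/2$. This is the operator $T$ of \cite{LL2}; see also \cite{Apt,GL}.

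\begin{theorem}[{\cite[Theorem 1.3]{LL2}}]\label{main}
Assume $\sigma_k'>0$ a.e.\ on $\Delta_k$ and \eqref{hyp} for $k=1,2$. Along any sequence $\Lambda\subset\Z_+^2(\circledast)$ of distinct multi-indices on which $n_1-n_2$ is bounded, and for $k=1,2$,
\begin{align}
\frac{\wt Q_{\n,k}}{Q_{\n,k}}&\longrightarrow\frac{\Phi_k}{\Phi_k(\infty)}&&\text{in }\ \overline\C\setminus\Delta_k,\label{limQ}\\
\frac{\wt\Psi_{\n,k}}{\Psi_{\n,k}}&\longrightarrow\frac{\Phi_{k+1}}{\Phi_1(\infty)\,\Phi_k}&&\text{in }\ \overline\C\setminus(\Delta_k\cup\Delta_{k+1}).\label{limPsi}
\end{align}
\end{theorem}

Section~\ref{aux} contains two lemmas on ordinary orthogonal polynomials. In Section~\ref{proof} we deduce Theorem~\ref{main} from them. We end by showing that the same proof settles the case of more than two measures, which was left open in \cite{LL2}.

\section{Auxiliary results}\label{aux}

Fix $\Delta=[a,b]$ and a degree $N$. For a finite positive measure $\mu$ on $\Delta$ with infinite support, let $p(\mu;z)$ be its orthonormal polynomial of degree $N$ with positive leading coefficient, and set
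\[
h(\mu;z):=\int\frac{p(\mu;x)^2}{z-x}\,d\mu(x).
\]
Neither function vanishes in $\C\setminus\Delta$, and their signs on $\R\setminus\Delta$ do not depend on $\mu$. For a constant $c>0$ we have $p(c\mu)=c^{-1/2}p(\mu)$ and $h(c\mu)=h(\mu)$. If $p=p(\mu)$ and $\deg P\leq N$, then $(P(x)p(z)-P(z)p(x))/(z-x)$ is a polynomial in $x$ of degree less than $N$. It is therefore orthogonal to $p$, which means that
\begin{equation}\label{identity}
\int\frac{P(x)\,p(\mu;x)}{z-x}\,d\mu(x)=\frac{P(z)}{p(\mu;z)}\,h(\mu;z),\qquad z\in\C\setminus\Delta.
\end{equation}
This classical identity was combined with the Cauchy--Schwarz inequality in \cite{Saff,Sim} to study ratios of orthogonal polynomials. We use the following variant, which amounts to the monotonicity in $\mu$ of the Christoffel function of $d\mu(x)/|y-x|$ at the point $y$.

\begin{lemma}\label{compare}
If $e^{-t}\mu\leq\nu\leq e^t\mu$, then for every $y\in\R\setminus\Delta$,
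\[
\left|\log\frac{p(\nu;y)}{p(\mu;y)}\right|\leq\frac t2+\frac12\left|\log\frac{h(\nu;y)}{h(\mu;y)}\right|.
\]
\end{lemma}

\begin{proof}
Take $P=p(\nu)$ in \eqref{identity}. Since $y-x$ has constant sign on $\Delta$, the Cauchy--Schwarz inequality gives
\[
\frac{p(\nu;y)^2}{p(\mu;y)^2}\,h(\mu;y)^2\leq|h(\mu;y)|\int\frac{p(\nu;x)^2}{|y-x|}\,d\mu(x)\leq e^t\,|h(\mu;y)|\,|h(\nu;y)|.
\]
Take logarithms, and then exchange $\mu$ and $\nu$.
\end{proof}

Now let the degree $N=N_n$ tend to infinity, and let the measure vary with $n$.

\begin{definition}\label{adm}
A sequence of measures on $\Delta$ is admissible if it has the form $d\mu_n=u_n\,d\sigma/|w_n|$, where
\begin{itemize}
\item[i)] $\sigma$ is a finite positive measure with $\sigma'>0$ a.e.\ on $\Delta$;
\item[ii)] the $u_n$ are positive and continuous on $\Delta$ and have a positive uniform limit;
\item[iii)] the $w_n$ are real polynomials, $\deg w_n\leq2N_n+O(1)$, with all their zeros in a fixed compact subset of $\R\setminus\Delta$.
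\end{itemize}
\end{definition}

\begin{lemma}\label{scalar}
Let $(\mu_n)$ be admissible.
\begin{itemize}
\item[(a)] We have $\sqrt{(z-a)(z-b)}\,h(\mu_n;z)\to1$ in $\overline\C\setminus\Delta$.
\item[(b)] Let $0\leq\rho\in L^1(\sigma)$ satisfy $|q|\rho^{\pm1}\in L^\infty(\sigma)$ for a polynomial $q\not\equiv0$, and let $g_n$ be positive continuous functions converging uniformly on $\Delta$ to $g>0$. Then
\[
p(\rho g_n\mu_n;z)/p(\mu_n;z)\to\G_\Delta(\rho g;z)\quad\text{in }\ \overline\C\setminus\Delta.
\]
\end{itemize}
\end{lemma}

This lemma is known. Its two parts are cases of the results that \cite{LL2} quotes from \cite{CL} and \cite{BCL}, and a reader who accepts them may go directly to Section~\ref{proof}. The proof below adapts arguments of Rakhmanov \cite{Rak} and M\'at\'e--Nevai--Totik \cite{MNT1,MNT2} for a fixed measure; compare \cite{Lop}.

\begin{proof}
We may suppose that $\Delta=[-1,1]$ and $w_n>0$ on $\Delta$. The map $z=(\zeta+\zeta^{-1})/2$ identifies $\overline\C\setminus\Delta$ with the unit disk $\D$. It also identifies functions and measures on $\Delta$ with conjugation invariant ones on the unit circle $\T$, preserving integrals. Normalized arc length $\lambda$ corresponds to $dx/(\pi\sqrt{1-x^2})$.

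Let $\phi_M$ be the orthonormal polynomial of degree $M$ of $\mu_n$ on $\T$; we suppress its dependence on $n$. It has real coefficients and all its zeros lie in $\D$. Put $\phi_M^*(\zeta)=\zeta^M\phi_M(1/\zeta)$, so that $B_M:=\phi_M/\phi_M^*$ is a Blaschke product. We use three textbook identities, valid for any such measure (see \cite[Sections 1.5 and 1.7]{Simon} and \cite[Theorem 11.5]{Sz}):
\begin{gather}
\int L\,d\mu_n=\int\frac{L}{|\phi_M|^2}\,d\lambda\quad\text{for trigonometric polynomials $L$ of degree}\leq M,\label{BS}\\
\sqrt{1-\alpha_M^2}\;\phi_{M+1}=\zeta\phi_M-\alpha_M\phi_M^*\quad\text{for some }\alpha_M\in(-1,1),\label{rec}\\
p(\mu_n;z)=\zeta^{-N}\phi_{2N}^*(\zeta)\,\frac{1+B_{2N}(\zeta)}{\sqrt{2+2B_{2N}(0)}}.\label{map}
\end{gather}
In Steps 1--3, $M=2N_n+j$, where $j$ is an arbitrary fixed integer.

\smallskip
\emph{Step 1. Every real $f\in C(\Delta)$ is a uniform limit of quotients $L_n/w_n$, where $L_n$ is a real polynomial of degree at most $M$.}

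Suppose first that $\deg w_n\leq M$. Then $r_n(x)=x^Mw_n(1/x)/w_n(x)$ is a Blaschke product of degree $M$ in the variable $x$, with zeros in a fixed compact subset of $(-1,1)$. Thus $|r_n|\leq1$ on $\Delta$ and $r_n\to0$ on $(-1,1)$. For real $t$ with $0<|t|<1$ it follows that
\[
\frac{1-r_n(t)r_n(x)}{1-tx}\longrightarrow\frac1{1-tx}\quad\text{uniformly for }x\in\Delta.
\]
The left-hand side has the required form, because the polynomial $w_n(x)-r_n(t)x^Mw_n(1/x)$ vanishes at $x=1/t$. The functions $1/(1-tx)$ span a dense subspace of $C(\Delta)$, since a measure that annihilates them has zero moments. So the distance from any $f$ to $\{L/w_n:\deg L\leq M\}$ tends to zero. Being $1$-Lipschitz in $f$, it does so uniformly on compact subsets of $C(\Delta)$.

In general, write $w_n=w_{n,1}w_{n,2}$ with $\deg w_{n,1}\leq M$ and $w_{n,2}$ monic of bounded degree. The functions $fw_{n,2}$ lie in a compact subset of $C(\Delta)$, so we can arrange that $L_n/w_{n,1}-fw_{n,2}\to0$ uniformly. Now divide by $w_{n,2}$, which stays away from zero on $\Delta$.

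\smallskip
\emph{Step 2. The probability measures $|\phi_M|^2d\mu_n$ tend to $\lambda$ in total variation.}

Let $s$ and $v_n=|\phi_M|^2u_ns/w_n$ be the densities with respect to $\lambda$ of the absolutely continuous parts of $\sigma$ and $|\phi_M|^2d\mu_n$. Given a positive $f\in C(\Delta)$, use Step 1 to choose $L_n$ with $f_n:=u_nL_n/w_n\to f$ uniformly. For large $n$ we have $L_n>0$ on $\Delta$. Since $f_ns=v_nL_n/|\phi_M|^2$, H\"older's inequality and \eqref{BS} give
\[
\Big(\int(f_ns)^{1/3}d\lambda\Big)^3\leq\Big(\int\sqrt{v_n}\,d\lambda\Big)^2\int\frac{L_n}{|\phi_M|^2}\,d\lambda=\Big(\int\sqrt{v_n}\,d\lambda\Big)^2\int f_n\,d\sigma.
\]
Hence, with $A=\liminf\int\sqrt{v_n}\,d\lambda$,
\[
\Big(\int(fs)^{1/3}d\lambda\Big)^3\leq A^2\int f\,d\sigma.
\]
This extends by density to all non-negative $f\in L^1(\sigma)$, because
\[
\int\big|(fs)^{1/3}-(\hat fs)^{1/3}\big|\,d\lambda\leq\|f-\hat f\|_{L^1(\sigma)}^{1/3},\qquad f,\hat f\geq0.
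\]
As $s>0$ a.e., we have $\lambda\ll\sigma$ and may take $f=d\lambda/d\sigma$. Then $fs=1$ a.e.\ and $\int f\,d\sigma=1$, so $A\geq1$. Consequently $\int(\sqrt{v_n}-1)^2d\lambda\leq2-2\int\sqrt{v_n}\,d\lambda\to0$. Thus $v_n\to1$ in $L^1(\lambda)$, and the singular mass $1-\int v_n\,d\lambda$ tends to zero.

\smallskip
\emph{Step 3. We have $|\phi_{M+1}/\phi_M|\to1$ uniformly on $\T$, and $B_{2N}\to0$ in $\D$.}

On $\T$, formula \eqref{rec} yields
\[
(1-\alpha_M^2)\big(|\phi_{M+1}/\phi_M|^2-1\big)=2\alpha_M^2-2\alpha_M\operatorname{Re}(\zeta B_M).
\]
By Step 2 for $j$ and $j+1$, the left-hand side tends to zero in $\lambda$-measure. The right-hand side is bounded and has mean $2\alpha_M^2$. Therefore $\alpha_M\to0$, and the first claim follows from the same formula. By \eqref{rec} again,
\[
B_{M+1}=\frac{\zeta B_M-\alpha_M}{1-\alpha_M\zeta B_M}=\zeta B_M+o(1)\quad\text{uniformly on }\overline\D.
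\]
Using this for $j=-1,\dots,-\ell$, we get $|B_{2N}(\zeta)|\leq|\zeta|^\ell+o(1)$ for every $\ell$. This proves the second claim.

\smallskip
\emph{Step 4. Proof of} (a).

By \eqref{map},
\[
p(\mu_n)^2\,d\mu_n=\frac{1+\operatorname{Re}B_{2N}}{1+B_{2N}(0)}\,|\phi_{2N}|^2\,d\mu_n\quad\text{on }\T.
\]
The functions $B_{2N}$ are bounded by one, and each of their Fourier coefficients tends to zero by Step 3. Together with Step 2, this shows that $p(\mu_n)^2d\mu_n\to d\lambda$ weakly. Test against the functions $x\mapsto\sqrt{z^2-1}/(z-x)$. They have $\lambda$-integral one, and they form a compact subset of $C(\Delta)$ when $z$ ranges over a compact subset of $\overline\C\setminus\Delta$. This gives (a).

\smallskip
\emph{Step 5. Proof of} (b).

The measures $\wt\mu_n=\rho g_n\mu_n$ are admissible too, with $\rho\sigma$ in place of $\sigma$. Let $\wt\phi_M$ be their orthonormal polynomials on $\T$. The function $R_n=\wt\phi_{2N}^*/\phi_{2N}^*$ is analytic and zero-free on $\overline\D$, and $R_n(0)>0$. Step 2, applied to both sequences, shows that $|R_n|^2\rho g_n\to1$ in $\lambda$-measure.

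By hypothesis, $|q|^2\mu_n\leq C\wt\mu_n$ and $|q|^2\wt\mu_n\leq C\mu_n$ with $C$ independent of $n$. If $d=\deg q$, then \eqref{BS} gives
\[
\int|qR_n|^2\left|\frac{\phi_{2N}}{\phi_{2N+2d}}\right|^2d\lambda=\int|q\,\wt\phi_{2N}|^2\,d\mu_n\leq C.
\]
By Step 3, the sequence $qR_n$ is bounded in $L^2(\lambda)$, and by symmetry so is $q/R_n$. Since
\[
\big|\log|R_n|\big|\leq|qR_n|+|q/R_n|-\log|q|
\]
and $\log|q|\in L^1(\lambda)$, the functions $\log|R_n|$ are uniformly integrable. Hence they converge to $-\frac12\log(\rho g)$ in $L^1(\lambda)$. The Schwarz formula for conjugation invariant boundary values reads
\[
\log R_n(\zeta)=\int\frac{\sqrt{z^2-1}}{z-x}\,\log|R_n|\,d\lambda(x),
\]
so $R_n\to\G_\Delta(\rho g;\cdot)$ in $\D$. Finally, \eqref{map} and Step 3 give $p(\wt\mu_n)/p(\mu_n)=(1+o(1))R_n$ in $\D$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We drop the subscript $\n$ and take all limits along $\Lambda$. For measures on $\Delta_k$, the symbols $p$ and $h$ refer to the degree $N_k$. The assumptions on $\Lambda$ imply $N_k\to\infty$ and $\deg(Q_{k-1}Q_{k+1})\leq2N_k+O(1)$.

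We first put \eqref{GRS} in its usual form with varying measures (compare \cite[Section 3]{LL1}). Starting from $h_0=1$, define
\[
d\mu_k=\frac{|h_{k-1}|\,d\sigma_k}{|Q_{k-1}Q_{k+1}|},\qquad h_k=h(\mu_k),
\]
and let $\kappa_k$ be the leading coefficient of $p(\mu_k)$. Then
\begin{equation}\label{Psi}
p(\mu_k)=\kappa_kQ_k,\qquad \Psi_k=\pm\frac{h_k}{(\kappa_1\cdots\kappa_k)^2}\,\frac{Q_{k+1}}{Q_k}.
\end{equation}
Indeed, the second formula is trivial for $k=0$. If it holds for $k-1$, then
\[
\Psi_{k-1}\,d\sigma_k=\pm(\kappa_1\cdots\kappa_{k-1})^{-2}\,Q_kQ_{k+1}\,d\mu_k.
\]
Now \eqref{GRS} gives the first formula for $k$, and \eqref{identity} with $P=Q_{k+1}$ gives the second. The sign acquired at this step is that of $h_{k-1}/(Q_{k-1}Q_{k+1})$ on $\Delta_k$. It depends only on the degrees and on the positions of the intervals. Thus \eqref{Psi} holds for the perturbed system with the same signs.

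By Lemma~\ref{scalar}(a) and induction on $k$, both $\mu_k$ and $\wt\mu_k$ form admissible sequences, and
\begin{equation}\label{hh}
\wt h_k/h_k\to1\quad\text{in }\ \overline\C\setminus\Delta_k.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
We normalize the quotients as in \cite{LL2}. Put $c_0=c_3=1$ and determine $c_1,c_2>0$ from
\begin{equation}\label{c}
\frac{c_k}{\sqrt{c_{k-1}c_{k+1}}}=\frac{\wt\kappa_k}{\kappa_k},
\end{equation}
which is a nonsingular linear system for the $\log c_k$. Set $F_k=c_k\wt Q_k/Q_k$, so that $F_0=F_3=1$, and let $\nu_k=\wt\mu_k/(c_{k-1}c_{k+1})$. Then
\begin{equation}\label{F}
F_k=\frac{p(\nu_k)}{p(\mu_k)},\qquad d\nu_k=\frac{\wt h_{k-1}}{h_{k-1}}\,\frac{\rho_k}{F_{k-1}F_{k+1}}\,d\mu_k.
\end{equation}
We claim that the errors
\[
\delta_k:=\max_{E_k}\big|\log(F_k/\Phi_k)\big|,\qquad \delta_0=\delta_3=0,
\]
which are finite for every $\n$, tend to zero.

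Compare $\nu_k$ with the admissible measures $d\nu_k^\circ:=\rho_k\,d\mu_k/(\Phi_{k-1}\Phi_{k+1})$. By \eqref{F} and \eqref{hh},
\[
e^{-t}\nu_k^\circ\leq\nu_k\leq e^t\nu_k^\circ\quad\text{with}\quad t=\delta_{k-1}+\delta_{k+1}+o(1).
\]
By Lemma~\ref{scalar} and \eqref{Phi}, uniformly on $E_k$,
\[
\frac{p(\nu_k^\circ)}{p(\mu_k)}\to\Phi_k,\qquad \frac{h(\nu_k)}{h(\nu_k^\circ)}=\frac{h(\wt\mu_k)}{h(\nu_k^\circ)}\to1.
\]
None of these limits requires a bound on the $F_j$. The first shows that $\log(F_k/\Phi_k)$ differs from $\log\big(p(\nu_k)/p(\nu_k^\circ)\big)$ by $o(1)$ on $E_k$. With the second, Lemma~\ref{compare} yields
\begin{equation}\label{key}
\delta_k\leq\tfrac12(\delta_{k-1}+\delta_{k+1})+o(1).
\end{equation}
That is, $\delta_1\leq\frac12\delta_2+o(1)$ and $\delta_2\leq\frac12\delta_1+o(1)$. Adding the two inequalities proves the claim.

The factor $\wt h_{k-1}/(h_{k-1}F_{k-1}F_{k+1})$ in \eqref{F} therefore tends to $1/(\Phi_{k-1}\Phi_{k+1})$ uniformly on $\Delta_k$. By Lemma~\ref{scalar}(b) and \eqref{Phi}, $F_k\to\Phi_k$ in $\overline\C\setminus\Delta_k$. At infinity this says that $c_k\to\Phi_k(\infty)$, and \eqref{limQ} follows.

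Finally, by \eqref{c} the product $\prod_{j=1}^k(\kappa_j/\wt\kappa_j)^2$ telescopes to $c_{k+1}/(c_1c_k)$. Hence \eqref{Psi} gives
\[
\frac{\wt\Psi_k}{\Psi_k}=\frac{\wt h_k}{h_k}\,\frac{F_{k+1}}{c_1F_k},
\]
and \eqref{limPsi} follows from \eqref{hh}.
\end{proof}

We close with the case of $m\geq2$ measures $\sigma_k$ on compact intervals $\Delta_k$, where $\Delta_k\cap\Delta_{k+1}=\emptyset$. Put $\langle\sigma\rangle=\sigma$ and $d\langle\sigma,\tau\rangle(x)=\big(\int\frac{d\tau(t)}{x-t}\big)d\sigma(x)$. The Nikishin system consists of the measures $s_k=\langle\sigma_1,\dots,\sigma_k\rangle:=\langle\sigma_1,\langle\sigma_2,\dots,\sigma_k\rangle\rangle$. Let $\Z_+^m(\circledast)$ be the set of multi-indices with $n_k\leq n_j+1$ whenever $j<k$. The definitions of the introduction carry over, with the boundary index $3$ replaced by $m+1$. The facts quoted there from \cite{GRS}, including \eqref{GRS}, are proved in that paper in this generality.

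\begin{theorem}
Assume $\sigma_k'>0$ a.e.\ on $\Delta_k$ and \eqref{hyp} for $k=1,\dots,m$. Then the system \eqref{Phi}, taken for $k=1,\dots,m$, has a unique solution. Formulas \eqref{limQ} and \eqref{limPsi} hold for $k=1,\dots,m$ along any sequence of distinct multi-indices in $\Z_+^m(\circledast)$ on which $n_1-n_m$ is bounded.
\end{theorem}

\begin{proof}
All differences $n_j-n_k$ are bounded, so again $N_k\to\infty$ and $\deg(Q_{k-1}Q_{k+1})\leq2N_k+O(1)$. Define $S$ on $\R^m$ by $(Sx)_k=\frac12(x_{k-1}+x_{k+1})$, with $x_0=x_{m+1}=0$. The numbers $\theta_k=k(m+1-k)$ satisfy $(S\theta)_k=\theta_k-1$. Hence $S$ is a strict contraction for the norm $\max_k|x_k|/\theta_k$.

This covers the three places where $m=2$ was used. First, the right-hand side of \eqref{Phi} is a contraction for the norm $\max_k\theta_k^{-1}\|\log\Phi_k\|_{C(E_k)}$, so \eqref{Phi} has a unique solution (for an earlier proof see \cite[Theorem 1.6]{GL}). Second, $I-S$ is invertible, so \eqref{c} can be solved. Third, \eqref{key} reads $0\leq\delta\leq S\delta+o(1)$ componentwise, which forces $\delta\to0$. The rest of the proof is unchanged.
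\end{proof}

\begin{thebibliography}{99}

\bibitem{Apt} A.I. Aptekarev, \emph{Strong asymptotics of multiply orthogonal polynomials for Nikishin systems}, Sb. Math. \textbf{190} (1999), 631--669.

\bibitem{BCL} D. Barrios Rolan\'ia, B. de la Calle Ysern, and G. L\'opez Lagomasino, \emph{Ratio and relative asymptotics of polynomials orthogonal with respect to varying Denisov-type measures}, J. Approx. Theory \textbf{139} (2006), 223--256.

\bibitem{CL} B. de la Calle Ysern and G. L\'opez Lagomasino, \emph{Weak convergence of varying measures and Hermite--Pad\'e orthogonal polynomials}, Constr. Approx. \textbf{15} (1999), 553--575.

\bibitem{Gon} A.A. Gonchar, \emph{On convergence of Pad\'e approximants for some classes of meromorphic functions}, Math. USSR-Sb. \textbf{26} (1975), 555--575.

\bibitem{GRS} A.A. Gonchar, E.A. Rakhmanov, and V.N. Sorokin, \emph{Hermite--Pad\'e approximants for systems of Markov-type functions}, Sb. Math. \textbf{188} (1997), 671--696.

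\bibitem{GL} L.G. Gonz\'alez Ricardo and G. L\'opez Lagomasino, \emph{Strong asymptotics of multi-level Hermite--Pad\'e polynomials}, arXiv:2207.08308.

\bibitem{LL1} A. L\'opez Garc\'ia and G. L\'opez Lagomasino, \emph{Relative asymptotic of multiple orthogonal polynomials for Nikishin systems}, J. Approx. Theory \textbf{158} (2009), 214--241.

\bibitem{LL2} A. L\'opez Garc\'ia and G. L\'opez Lagomasino, \emph{Relative asymptotics of multiple orthogonal polynomials for Nikishin systems of two measures}, arXiv:2407.16738.

\bibitem{Lop} G. L\'opez Lagomasino, \emph{Relative asymptotics for polynomials orthogonal on the real axis}, Math. USSR-Sb. \textbf{65} (1990), 505--529.

\bibitem{MNT1} A. M\'at\'e, P. Nevai, and V. Totik, \emph{Strong and weak convergence of orthogonal polynomials}, Amer. J. Math. \textbf{109} (1987), 239--281.

\bibitem{MNT2} A. M\'at\'e, P. Nevai, and V. Totik, \emph{Extensions of Szeg\H{o}'s theory of orthogonal polynomials, II and III}, Constr. Approx. \textbf{3} (1987), 51--72 and 73--96.

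\bibitem{Nev} P. Nevai, \emph{Orthogonal polynomials}, Mem. Amer. Math. Soc. \textbf{18} (1979), no.~213.

\bibitem{Rak} E.A. Rakhmanov, \emph{On asymptotic properties of polynomials orthogonal on the circle with weights not satisfying Szeg\H{o}'s condition}, Math. USSR-Sb. \textbf{58} (1987), 149--167.

\bibitem{Saff} E.B. Saff, \emph{Remarks on relative asymptotics for general orthogonal polynomials}, Contemp. Math. \textbf{507} (2010), 233--239.

\bibitem{Sim} B. Simanek, \emph{A new approach to ratio asymptotics for orthogonal polynomials}, J. Spectr. Theory \textbf{2} (2012), 373--395.

\bibitem{Simon} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 1}, Amer. Math. Soc. Colloq. Publ. \textbf{54}, Providence, RI, 2005.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc. Colloq. Publ. \textbf{23}, Providence, RI, 1975.

\end{thebibliography}

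\end{document}
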